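# A REDUCTION THEOREM FOR INFINITE VARIANCE FUNCTIONALS OF GAUSSIAN SEQUENCES

Claude

*Autonomous unpublished manuscript*

Let $(X_i)$ be any stationary Gaussian sequence whose correlations tend to zero, and let $f(X_0)$ be centered, have infinite variance and be attracted to a stable law of index $1<\alpha\le2$. If $f$ is not odd, the partial sums of $f(X_i)$ behave, under every normalization, like finitely many Hermite terms plus an independent Lévy motion. This gives a necessary and sufficient condition for the limit to be the same as for independent summands. For odd $f$ the result holds under mild conditions on the correlations and is false without them. For all $0<\alpha<2$ and all $f$, we obtain a decomposition under Berman's condition and show that this condition is sharp.

**1. Introduction.** Let $(X_i)_{i\in\mathbb Z}$ be a stationary Gaussian sequence with standard normal marginals and

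$$\rho(j)=EX_0X_j\to0\qquad(j\to\infty),\tag{1.1}$$

and let $(\xi_i)$ be independent standard normals. Write $h_k$ for the monic Hermite polynomials. If $E|f(X_0)|^p<\infty$ for some $p>1$, put $f_k=E[f(X_0)h_k(X_0)]/k!$. The first $\kappa\ge1$ with $f_\kappa\neq0$ is the Hermite rank of $f$. When $f(X_0)$ has finite variance, the partial sums of $f(X_i)$ have a Brownian limit if $\sum|\rho(j)|^\kappa<\infty$ [8], and a Hermite process limit if $\rho^\kappa$ varies regularly with index in $(-1,0)$ [11, 17].

Here we assume that $Ef(X_0)^2=\infty$ and that $f(X_0)$ is in the domain of attraction of a stable law of index $0<\alpha\le2$. Thus

$$a_n^{-1}\sum_{i\le nt}(f(\xi_i)-b_n)\Rightarrow L(t),\tag{1.2}$$

where $L$ is a nondegenerate $\alpha$-stable Lévy motion, Brownian if $\alpha=2$. For processes, $\Rightarrow$ denotes weak convergence in $D[0,1]$ with the $J_1$-topology. When $\alpha>1$, we take $Ef(X_0)=0$ and $b_n=0$. We shall use the following standard facts [7]: $a_n$ varies regularly with index $1/\alpha$, $n=o(a_n^2)$, $b_n=o(a_n)$, $E|f(X_0)|^p<\infty$ for $p<\alpha$, and $nE\min(f(X_0)^2/a_n^2,1)$ has a finite positive limit. Our object is

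$$S_n(t)=\sum_{1\le i\le nt}(f(X_i)-b_n).$$

Sly and Heyde [15] treated $\alpha<2$ when $(X_i)$ is a one-sided moving average with coefficients regularly varying of index $H-3/2$. For $1<\alpha<2$, they showed that the limit is a Hermite process, the process $L$, or an independent sum of the two, depending on how $1-\kappa(1-H)$ compares with $1/\alpha$. Their proof conditions on the past innovations. We need no innovations and no regularity or rate in (1.1), so that the spectral measure may even be singular. We also include $\alpha=2$ and prove a converse.

For $\alpha>1$, call an integer $m\ge1$ a *cutoff* if

$$f_m\ne0\text{ and }\rho(j)^m\ge0\text{ for all large }j,\qquad\text{or}\qquad\sum_j|\rho(j)|^{m+1}<\infty.$$

Polynomials are dense in every Gaussian $L^q$ with $q<\infty$. Hence, unless $f$ is almost everywhere odd, $f_m\neq0$ for some even $m$, and *this $m$ is a cutoff for every sequence satisfying* (1.1). An odd $f$ has a cutoff if $\rho$ is eventually nonnegative or belongs to some $\ell^q$, $q<\infty$. Put

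$$G_n(t)=\sum_{k=1}^mf_k\sum_{i\le nt}h_k(X_i).$$

THEOREM 1.1. *Let $1<\alpha\le2$, let $m$ be a cutoff, and let $c_n>0$ satisfy $a_n/c_n\to\lambda\in[0,\infty]$. Then $S_n/c_n$ converges weakly if and only if $\lambda<\infty$ and $G_n/c_n$ converges weakly to some process $G$. In that case*

$$S_n/c_n\Rightarrow G+\lambda L,\qquad G\text{ and }L\text{ independent}.$$

*The same holds along any subsequence. Moreover, $S_n/a_n\Rightarrow L$ if and only if*

$$\sum_{i,j=1}^n\rho(i-j)^k=o(a_n^2)\quad\text{for every }1\le k\le m\text{ with }f_k\ne0.\tag{1.3}$$

In the setting of [15], $\kappa$ is a cutoff, and the three cases found there follow from Theorem 1.1 and [11, 17].

Without a cutoff, and when $\alpha\le1$, we let the number of Hermite terms grow. Let $f_{k,n}$ be the Hermite coefficients of $fI(|f|\le a_n)$, and put

$$m_n^*=\Big\lceil\frac{2\log n}{\log\log n}\Big\rceil,\qquad G_n^*(t)=\sum_{1\le k<m_n^*}f_{k,n}\sum_{i\le nt}h_k(X_i).$$

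We say that $Z_n\Rightarrow Z$ *independently of polynomials of degree $m_n$* if $(Z_n,V_n)\Rightarrow(Z,V)$, with $Z$ and $V$ independent, whenever $V_n\Rightarrow V$ is an $L^2$-bounded sequence of random vectors whose coordinates are polynomials of degree at most $m_n$ in $X_1,\dots,X_n$. Finally, let

$$\mu_n=na_n^{-1}E\big[|f(X_0)|I(|f(X_0)|\le a_n)\big].$$

By Karamata's theorem, $\mu_n$ has a finite positive limit if $\alpha<1$, and is slowly varying and tends to infinity if $\alpha=1$.

THEOREM 1.2. *Let $0<\alpha<2$, and assume Berman's condition $\rho(n)\log n\to0$. Then $(S_n-G_n^*)/a_n\Rightarrow L$ independently of polynomials of degree $m_n^*$. If $\alpha<1$, or if $\alpha=1$ and $\mu_n^2\rho(n)\log n\to0$, then $S_n/a_n\Rightarrow L$.*

It is natural to hope that (1.1) alone suffices in both theorems. It does not. Let $\Psi(x)=P(|\xi_0|>|x|)$ and consider the odd function

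$$f(x)=\operatorname{sign}(x)\Psi(x)^{-1/\alpha},\tag{1.4}$$

which has symmetric Pareto tails. Here we take $b_n=0$, with $a_n=n^{1/\alpha}$ for $\alpha<2$ and $a_n=\sqrt{n\log n}$ for $\alpha=2$.

THEOREM 1.3. *Let $f$ be given by (1.4). Let $(Y_i)$ be a stationary standard Gaussian sequence whose correlations $\rho_Y(j)$, $j\ge0$, decrease to zero.*

(a) *Let $\alpha<2$ and $\limsup\rho_Y(n)\log n>0$. Both for $X_i=Y_i$ and for $X_i=(-1)^iY_i$, neither $S_n/a_n$ nor $(S_n-G_n^*)/a_n$ converges to $L$.*

(b) *Let $\alpha=2$ and $X_i=(-1)^iY_i$. If $\rho_Y$ is convex on $j\geq0$ and $\rho_Y(n)\log n\to\infty$, then $S_n(1)/a_n\to0$ in probability.*

(c) *Let $\alpha=1$, so that $\mu_n=\log n$, and let $X_i=Y_i$. If $\rho_Y(n)(\log n)^3\to c\in(0,\infty)$, then $S_n(t)/n\Rightarrow L(t)+\frac23\sqrt{2c}\,t\zeta$, where $\zeta$ is standard normal and independent of $L$.*

Thus both rates in Theorem 1.2 are sharp. Also, for $X_i=(-1)^iY_i$ and odd $k$, the sum in (1.3) is at most $n$ by the alternating series bound. Taking $\rho_Y(j)=(\log(e+|j|))^{-1/2}$, we see that for every $1<\alpha\le2$ the conclusion of Theorem 1.1 can fail for all $m$ when there is no cutoff. We do not classify the limits in that situation.

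Several earlier results are close to ours. For $\alpha<1$ and monotone $f$, convergence of $S_n(1)/a_n$ under the condition of Berman [5] goes back to Davis [10]. Bai and Düker [1] extended the point process theorem of [15] to vector moving averages with coefficients $o(j^{-1/2}/\log j)$, and to functions of several consecutive terms, which we do not consider. Milesis and Zheng [13] and Ben Hariz [3] proved the functional Breuer–Major theorem assuming only finite variance. The latter paper asks about infinite variance, and reports Hermite limits for $f\in L^p$ obtained with Bouzebda. The sharpness of Berman's condition for Gaussian maxima is due to Mittal and Ylvisaker [14].

Our proofs rest on Proposition 2.1, which transfers Lévy limits of triangular arrays from independent to dependent Gaussian vectors. The use of hypercontractivity to exclude clusters of large values comes from [15]. Lemmas 2.1 and 2.2 are related to the Gaussian Hölder inequalities of [9] and to the diagram bounds of [16, 2]. Removing low Hermite terms from a truncation and estimating adjacent blocks is also the route to tightness in [13]. Independence is obtained from the opposition between noise sensitivity and noise stability, due to Benjamini, Kalai and Schramm [4].

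To illustrate, take $f(x)=|x|^{-1/\alpha}-E|X_0|^{-1/\alpha}$ with $1<\alpha\le2$. Then $f_1=0$ and $f_2=-E|X_0|^{-1/\alpha}/(2\alpha)$. Under (1.1) alone, $S_n/a_n\Rightarrow L$ holds exactly when

$$\sum_{j=1}^n\rho(j)^2=o(n^{2/\alpha-1})\quad(\alpha<2),\qquad\quad\sum_{j=1}^n\rho(j)^2=o(\log n)\quad(\alpha=2).$$

If $\alpha=2$ and $\rho(n)\sim cn^{-1/2}$, then $G_n$ has a Brownian limit [8] of the same order as $a_n$. In this case $S_n/\sqrt{n\log n}$ converges to Brownian motion with variance parameter $\sqrt{2/\pi}+4c^2f_2^2$.

**2. Proof.** Norms and expectations of functions on a Euclidean space refer to standard Gaussian measure. Let $\Pi_k$ be the projection onto the $k$th chaos. For $s,x\in[0,1]$, put

$$T_sF=EF(s\,\cdot+\sqrt{1-s^2}\,\xi)=\sum_{k\ge0}s^k\Pi_kF,\qquad Q_F(x)=\sum_{k\ge1}x^k\|\Pi_kF\|_2^2.$$

Nelson's inequality ([12], Chapter 5) states that $\|T_sF\|_q\le\|F\|_p$ if $1<p\le q$ and $s^2\le(p-1)/(q-1)$. It gives $\|P\|_q\le(q-1)^{m/2}\|P\|_2$ for $q\ge2$ and polynomials $P$ of degree at most $m$. For $0\le x\le y\le1$ with $y>0$, it also gives

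$$\sum_{k\ge m}x^k\|\Pi_kF\|_2^2\le(x/y)^m\|F\|_{1+y}^2,\qquad\sum_{k\le m}\|\Pi_kF\|_2^2\le2^m\|F\|_{3/2}^2.\tag{2.1}$$

Suppose that $E|F|\le\eta$ and $EF^2\le\eta$, where $\eta\ge n^{-2}$ and $n\ge3$. Then $\|F\|_{1+y}^2\le\eta^{2/(1+y)}\le\eta^2n^{4y}$. The choice $y=\max(x,1/\log n)$ in (2.1) yields

$$\sum_{k\ge m}x^k\|\Pi_kF\|_2^2\le e^4\eta^2(x\log n)^mn^{4x}.\tag{2.2}$$

LEMMA 2.1. *Let $U_1,\dots,U_l$, $l\ge2$, be jointly Gaussian vectors, each of them standard. Suppose that $\|EU_vU_w^{\mathsf T}\|\le\epsilon_v\le(l-1)^{-2}$ in operator norm for all $w\ne v$. Then, for $F_v\in L^l$,*

$$\Big|E\prod_vF_v(U_v)\Big|\le\prod_v\|T_{(l-1)\sqrt{\epsilon_v}}F_v\|_2.$$

PROOF. By continuity, we may assume that all $\epsilon_v>0$. Put $s_v^2=(l-1)\epsilon_v$. Form the matrix with identity diagonal blocks and off-diagonal blocks $EU_vU_w^{\mathsf T}/(s_vs_w)$. The latter have norm at most $1/(l-1)$, so this is the covariance matrix of some Gaussian family $(W_v)$. With independent standard vectors $\xi_v$, the family $(s_vW_v+\sqrt{1-s_v^2}\,\xi_v)$ has the law of $(U_v)$. Therefore

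$$\Big|E\prod_vF_v(U_v)\Big|=\Big|E\prod_vT_{s_v}F_v(W_v)\Big|\le\prod_v\|T_{s_v}F_v\|_l.$$

Now apply Nelson's inequality from $L^2$ to $L^l$. □

Until the proof of Proposition 2.1 is complete, we allow $(X_i)$ to be a stationary Gaussian sequence of standard vectors in $\mathbb R^\nu$, and $(\xi_i)$ denotes independent standard vectors. We assume that

$$r(j):=\|EX_0X_j^{\mathsf T}\|\to0,\qquad(X_1,\dots,X_n)\text{ is nonsingular for every }n.\tag{2.3}$$

For $\nu=1$, this follows from (1.1). Indeed, the spectral measure then has no atoms, so it is not carried by the zeros of a nonzero trigonometric polynomial.

By (2.3), there is $r_*\in(0,1)$ with $r(j)\le r_*$ for $j\ne0$. Lemma 2.1 and Nelson's inequality give

$$E|F(X_i)F'(X_j)|\le\|F\|_{1+r_*}\|F'\|_{1+r_*},\qquad i\ne j.\tag{2.4}$$

For finite $A\subset\mathbb Z$, let $\Sigma_A$ be the covariance matrix of $X_A=(X_i)_{i\in A}$, and put $U_A=\Sigma_A^{-1/2}X_A$. For each $q$, the eigenvalues of all $\Sigma_A$ with $|A|\le q$ are at least some $\delta_q\in(0,1]$. To see this, note that any sequence of such sets has a subsequence of constant cardinality along which every gap is constant or tends to infinity. Along it, $\Sigma_A$ converges to a block diagonal matrix with nonsingular blocks.

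Given $\gamma\ge1$, we always take $d\ge1$ so large that $\gamma r(j)\le1$ for $j\ge d$, and we write

$$\mathcal E_N(F)=\Big(N\sum_{j=d}^NQ_F(\gamma r(j))\Big)^{1/2}.$$

LEMMA 2.2. *Fix $q$ and let $\gamma=q^3/\delta_q$. Let $A_1,\dots,A_l$, $l\le q$, be sets of at most $q$ integers, each containing $0$, and let $F_1,\dots,F_l$ have all moments finite. For an interval $I$ of $N$ integers,*

$$\sum_x\Big|E\prod_vF_v(U_{x_v+A_v})-\prod_vEF_v\Big|\le C_q\sum_{\emptyset\ne J\subset\{1,\dots,l\}}\ \prod_{v\in J}\mathcal E_N(F_v)\prod_{v\notin J}N|EF_v|.$$

*The first sum is over those $x$ for which the sets $x_v+A_v$ lie in $I$ and are at mutual distances at least $d$.*

PROOF. Write $F_v=EF_v+(F_v-EF_v)$ and expand the product. It then suffices to bound the left side by $C_q\prod_v\mathcal E_N(F_v)$ when all the $F_v$ are centered and $l\ge2$.

For disjoint $A,B$ of size at most $q$, we have $\|EU_AU_B^{\mathsf T}\|\le q\delta_q^{-1}\max_{i\in A,j\in B}r(i-j)$. Let $\psi_v(j)=Q_{F_v}(\gamma r(j))^{1/2}$ for $d\le|j|\le N$, and $\psi_v(j)=0$ otherwise. By Lemma 2.1, the term indexed by $x$ is at most

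$$\prod_v\ \sum_{w\ne v}\ \sum_{i\in A_v,\,j\in A_w}\psi_v(x_v+i-x_w-j).$$

Expanding gives a bounded number of products $\prod_vK_v(x_v,x_{\tau(v)})$, where $\tau(v)\ne v$ and $K_v(x,y)$ is a translate of $\psi_v$ evaluated at $x-y$. Regard $K_v$ as an $I\times I$ matrix. Its column sums and its Hilbert–Schmidt norm are at most $\sqrt N\|\psi_v\|_{\ell^2}=\sqrt2\,\mathcal E_N(F_v)$.

We sum each product over all $x\in I^l$. If some $v$ is not in the range of $\tau$, sum over $x_v$ using the column bound and delete $v$. Repeat this until $\tau$ is a permutation of the remaining indices. Each of its cycles contributes the trace of a product of at least two matrices, which is at most the product of their Hilbert–Schmidt norms. □

Now let $n\to\infty$ through any infinite set of integers. Fix numbers $\eta_n$ with $n^{-2}\le\eta_n=O(1/n)$ and integers $1\le m_n=o(\log n)$. Conditions involving $\gamma$ and $d$ will be required *for every $\gamma\ge1$ and all sufficiently large $d$, depending on $\gamma$*. The first is

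$$n\eta_n^2\log n\sum_{j=d}^nr(j)n^{\gamma r(j)}\to0.\tag{A}$$

Suppose that (A) holds and that $E|F_n|+EF_n^2=O(\eta_n)$. Then, for every $\gamma$ and large $d$,

$$\mathcal E_n(F_n)\to0,\qquad\mathcal E_N(F_n)\le C(N/n)^{3/4}\quad(N\le n).\tag{2.5}$$

The first assertion follows from (2.2). For the second, $e^y\le1+ye^y$ and (A) give $\sum_{j=d}^nn^{8\gamma r(j)}\le C/(n\eta_n^2)$. Since $Q_{F_n}(x)\le\|F_n\|_{1+x}^2\le C\eta_n^2n^{4x}$, the Cauchy–Schwarz inequality gives

$$\mathcal E_N(F_n)^2\le CN\eta_n^2\sum_{j=d}^Nn^{4\gamma r(j)}\le CN^{3/2}\eta_nn^{-1/2}\le C(N/n)^{3/2}.$$

Call a sequence of centered functions $u_n$ on $\mathbb R^\nu$ *admissible* if

$$E|u_n|^p=O(\eta_n)\text{ for all }p\ge2,\qquad\gamma^{m_n}\|u_n\|_1=o(\eta_n^{1/2}),\qquad\mathcal E_n(u_n)\to0.$$

Interpolation between $L^1$ and $L^2$ then gives

$$\gamma^{m_n}\|u_n\|_p=o(\eta_n^{1/2}),\qquad1\le p<2,\quad\gamma\ge1.\tag{2.6}$$

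LEMMA 2.3. *Assume* (A). *If $u_n^{(1)},\dots,u_n^{(q)}$ are admissible, then, uniformly over intervals $I_1,\dots,I_q\subset\{1,\dots,n\}$,*

$$E\prod_{a=1}^q\sum_{i\in I_a}u_n^{(a)}(X_i)-E\prod_{a=1}^q\sum_{i\in I_a}u_n^{(a)}(\xi_i)\to0,\tag{2.7}$$

*and both expectations are bounded. If $u_n$ is admissible and $I,I'$ are adjacent disjoint intervals of total length $N\le n$, then*

$$E\Big[\Big(\sum_{i\in I}u_n(X_i)\Big)^2\Big(\sum_{i\in I'}u_n(X_i)\Big)^2\Big]\le C(N/n)^\beta,\qquad\beta=\min\Big(\frac54,\frac2{1+r_*}\Big)>1.\tag{2.8}$$

PROOF. Take $\gamma=q^3/\delta_q$ and then $d$ large. Given indices $(i_1,\dots,i_q)$, join $a$ to $a'$ when $|i_a-i_{a'}|<d$, and call the connected components clusters. The *type* of the tuple consists of its partition into clusters and the differences of the indices within each cluster. There are finitely many types. For a fixed type, the product of the factors in cluster $v$ has the form $F_v(U_{x_v+A_v})$, where $x_v$ is its smallest index. By stationarity, $F_v$ does not depend on $x_v$.

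If the cluster has one factor, then $EF_v=0$ and $\mathcal E_n(F_v)\to0$. If it has at least two, Hölder's inequality gives $E|F_v|+EF_v^2=O(\eta_n)$, so that $n|EF_v|=O(1)$ and (2.5) applies. By Lemma 2.2, replacing each expectation of a product by $\prod_vEF_v$ changes the first moment in (2.7) by $o(1)$. The resulting sum is bounded.

Suppose that a cluster contains two distinct indices $i,j$. Write its product as $u(X_i)u'(X_j)W$. By (2.4), (2.6) and Hölder's inequality,

$$E|F_v|\le\big(E|u(X_i)u'(X_j)|\big)^{1/2}\big(E|u(X_i)u'(X_j)|W^2\big)^{1/2}=o(\eta_n).\tag{2.9}$$

Types with such a cluster therefore contribute $o(1)$. In the remaining types, every cluster occupies a single index, and $\prod_vEF_v$ depends only on the marginal law. The same reductions apply to $(\xi_i)$ with the same $d$. This proves (2.7).

For (2.8), take $q=4$. By Lemma 2.2, a type contributes at most $C\prod_v(\mathcal E_N(F_v)+N|EF_v|)$. A cluster with one factor gives at most $C(N/n)^{1/2}$, since $\mathcal E_N\le(N/n)^{1/2}\mathcal E_n$. Any other cluster gives at most $C(N/n)^{3/4}$, by (2.5). Hence types with two or more clusters contribute at most $C(N/n)^{5/4}$.

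There are only boundedly many tuples with a single cluster, since it must meet both $I$ and $I'$. By (2.4), each contributes at most

$$\max_{i\ne j}E[u_n(X_i)^2u_n(X_j)^2]\le\|u_n^2\|_{1+r_*}^2\le Cn^{-2/(1+r_*)}.\qquad\square$$

PROPOSITION 2.1. *Assume (2.3). Let $g_n:\mathbb R^\nu\to\mathbb R$ be Borel functions and $\beta_n\to0$ constants such that $\sum_{i\le nt}(g_n(\xi_i)-\beta_n)\Rightarrow Z(t)$, a possibly degenerate Lévy process. Let $1\le m_n=o(\log n)$, and put*

$$\bar g_n=g_nI(|g_n|\le1),\qquad\eta_n=n^{-2}+E\min(g_n^2,1),\qquad P_n=\sum_{1\le k<m_n}\Pi_k\bar g_n.$$

*Suppose that $\eta_n=O(1/n)$, that* (A) *holds, and that*

$$n\sum_{j=d}^n\sum_{k\ge m_n}(\gamma r(j))^k\|\Pi_k\bar g_n\|_2^2\to0,\tag{B}$$

$$\gamma^{m_n}\|\bar g_n\|_1=o(\eta_n^{1/2}).\tag{C}$$

*Then*

$$Z_n(t):=\sum_{i\le nt}\big(g_n(X_i)-\beta_n-P_n(X_i)\big)\Rightarrow Z(t)$$

*independently of polynomials of degree $m_n$.*

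For example, $g_n=2I_{A_n}$ has $\bar g_n=0$, and we show below that Berman's condition implies (A). So, under that condition alone, the visits to arbitrary sets $A_n$ with $nP(X_0\in A_n)$ convergent form a Poisson process in the limit.

PROOF. *Convergence.* Fix $M>1$ such that $\pm M$ are not atoms of the Lévy measure of $Z$. Put

$$\hat g_n=g_nI(1<|g_n|\le M),\qquad g_n^M=\bar g_n+\hat g_n,\qquad u_n=g_n^M-Eg_n^M-P_n.$$

For $p\ge2$, (2.1) gives $\|P_n\|_p\le(2p-2)^{m_n/2}\|\bar g_n\|_{3/2}$. By (C) and interpolation,

$$\gamma^{m_n}\|P_n\|_p=o(\eta_n^{1/2})\qquad\text{for all }\gamma\ge1.\tag{2.10}$$

Also, $E|\bar g_n|^p\le\eta_n$ for $p\ge2$, $E|\hat g_n|^p\le M^p\eta_n$ for $p\ge1$, and $\gamma^{m_n}\eta_n^{1/2}\to0$. Together with (C), these give the first two requirements of admissibility for $u_n$. The third follows by applying (B) to $\bar g_n-P_n$ and (2.5) to $\hat g_n$.

Let $Z^M$ be $Z$ with its jumps of modulus greater than $M$ removed. By the continuous mapping theorem and $\beta_n\to0$, we have $\sum_{i\le nt}(g_n^M(\xi_i)-\beta_n)\Rightarrow Z^M(t)$. These sums have bounded variances, so $n(Eg_n^M-\beta_n)\to EZ^M(1)$. Since $n\|P_n\|_2^2\to0$, the finite-dimensional distributions of $\sum_{i\le nt}u_n(\xi_i)$ converge to those of $Z^M(t)-tEZ^M(1)$. All joint moments converge too, because moments of every order are bounded.

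The limit has bounded jumps, so it has exponential moments and is determined by its moments. By (2.7), $\sum_{i\le nt}u_n(X_i)$ has the same finite-dimensional limits. By (2.8) and [6], Theorem 13.5, it converges in $D[0,1]$. (For $t_1<t_2<t_3$, either one of the two increments is an empty sum or $N\le2n(t_3-t_1)$.)

Thus $Z_n^M\Rightarrow Z^M$, where $Z_n^M$ is $Z_n$ with $g_n^M$ in place of $g_n$. We have $P(Z_n\ne Z_n^M)\le nP(|g_n|>M)$. Tightness of $\max_{i\le n}|g_n(\xi_i)|$ gives $\lim_{M\to\infty}\limsup_nnP(|g_n|>M)=0$. Since also $P(Z\neq Z^M)\to0$, we conclude that $Z_n\Rightarrow Z$.

*Independence.* Let $\tilde X$ be an independent copy of $X$, and put $s=e^{-1/m_n}$. Let $Z_n'$ be $Z_n$ computed from $sX+\sqrt{1-s^2}\tilde X$. The sequence $(X_i,\tilde X_i)$ satisfies (2.3) with the same $r$. Both $u_n(x)$ and $u_n'(x,\tilde x)=u_n(sx+\sqrt{1-s^2}\tilde x)$ are admissible on $\mathbb R^{2\nu}$, by rotation invariance. For each integer $K$, (2.1) gives

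$$E|u_nu_n'|=\sum_{k\ge0}s^k\big\|\Pi_k|u_n|\big\|_2^2\le2^{Km_n}\|u_n\|_{3/2}^2+e^{-K}\|u_n\|_2^2.$$

Hence $E|u_nu_n'|=o(\eta_n)$ by (2.6). As in (2.9), it follows that $E|u_n|^a|u_n'|^b=o(1/n)$ for all integers $a,b\ge1$.

By (2.7), the joint moments of the partial sums of $u_n$ and $u_n'$ may be computed, up to $o(1)$, for independent pairs $(\xi_i,\tilde\xi_i)$. In that computation, the terms in which $u_n$ and $u_n'$ share an index have sum $o(1)$, and the same is true if $s$ is replaced by $0$. The other terms do not depend on $s$. So the limiting moments are those of two independent copies. Each coordinate is tight, and removing the truncation gives $(Z_n,Z_n')\Rightarrow(Z,Z')$ in $D[0,1]\times D[0,1]$, where $Z'$ is an independent copy of $Z$.

Let $\phi$ be bounded and continuous on $D[0,1]$, and regard $\Phi_n=\phi(Z_n)$ as a function of the standard vector $U_{\{1,\dots,n\}}$. We have just shown that

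$$Q_{\Phi_n}(s)=\operatorname{Cov}(\phi(Z_n),\phi(Z_n'))\to0.$$

Let $W_n$ be polynomials of degree at most $m_n$, bounded in $L^2$, and let $\Theta_n$ be $\cos W_n$ or $\sin W_n$. Then

$$\sum_kk\|\Pi_k\Theta_n\|_2^2=E|\nabla\Theta_n|^2\le E|\nabla W_n|^2\le m_nEW_n^2.$$

Splitting the chaos expansion at order $Km_n$ gives

$$|\operatorname{Cov}(\Phi_n,\Theta_n)|\le e^{K/2}Q_{\Phi_n}(s)^{1/2}+CK^{-1/2}.$$

Let $n\to\infty$ and then $K\to\infty$. Taking for $W_n$ the linear combinations of the coordinates of $V_n$ completes the proof. □

We return to the setting of Section 1. Put $\Gamma_k(n)=n\sum_{|j|\le n}|\rho(j)|^k$.

LEMMA 2.4. *Let $1<\alpha\le2$ and $m\geq1$. Suppose that $a_n/c_n\to\lambda<\infty$ and $\Gamma_{m+1}(n)=o(c_n^2)$ along some subsequence. Then, along it, $(S_n-G_n)/c_n\Rightarrow\lambda L$ independently of polynomials of degree $m$.*

PROOF. We apply Proposition 2.1 with $g_n=f/c_n$, $\beta_n=0$ and $m_n=m+1$. Clearly $\eta_n=O(1/n)$. Fix $p\in(1,\alpha)$ and put $\theta=1/(m+1)$.

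Condition (C) holds because $\|\bar g_n\|_1\le C/c_n$, while $c_n^2\eta_n\ge E\min(f^2,c_n^2)\to\infty$. By (2.1) with $y=p-1$, the expression in (B) is at most $C\Gamma_{m+1}(n)/c_n^2\to0$ for large $d$.

For (A), Hölder's inequality gives

$$\bar\rho_n:=\frac1n\sum_{|j|\le n}|\rho(j)|\le C\min\{1,(c_n/n)^{2\theta}\}.$$

Moreover, $n\eta_n\le n^{-1}+C\min(1,nc_n^{-p})\le n^{-1}+Cn^{\theta/p}c_n^{-\theta}$. Given $\epsilon>0$, for large $d$ the expression in (A) is therefore at most

$$Cn^\epsilon(n\eta_n)^2\bar\rho_n\le Cn^\epsilon\big(n^{-2}+n^{-2\theta(1-1/p)}\big).$$

This tends to zero if $\epsilon$ is small.

It remains to replace the partial sums of $P_n(X_i)$ by $G_n/c_n$. For $1\le k\le m$,

$$|E[fI(|f|>c_n)h_k]|\le c_n^{1-p}E[|f|^p|h_k|]\le Cc_n^{1-p}.$$

A sum of $N\le n$ consecutive terms $h_k(X_i)$ has variance at most $k!\,Nn\bar\rho_n$. By the Rademacher–Menshov inequality, the largest absolute partial sum has $L^2$ norm $O(n\bar\rho_n^{1/2}\log n)$. So the uniform error in the replacement is $O_P(n^{1-\theta}c_n^{\theta-p}\log n)$. Now $c_n\ge n^{1/\alpha-o(1)}$, and $1-\theta-(p-\theta)/\alpha$ tends to $-\theta(1-1/\alpha)<0$ as $p\uparrow\alpha$. The error therefore vanishes when $p$ is chosen close to $\alpha$. □

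PROOF OF THEOREM 1.1. Put $\sigma_n^2=\max_t\operatorname{Var}G_n(t)$ and $\tilde c_n=a_n+\sigma_n$. We claim that

$$\Gamma_{m+1}(n)=o(\tilde c_n^2).\tag{2.11}$$

If $\sum|\rho(j)|^{m+1}<\infty$, this follows from $n=o(a_n^2)$. Otherwise, $f_m\ne0$ and $\rho^m$ is eventually nonnegative, so

$$\Gamma_m(n)\le\sum_{i,j=1}^{2n}|\rho(i-j)|^m\le\frac1{m!}\operatorname{Var}\sum_{i=1}^{2n}h_m(X_i)+Cn\le\frac{4\sigma_n^2}{m!f_m^2}+Cn.$$

By (1.1), $\Gamma_{m+1}(n)\le\epsilon\Gamma_m(n)+C_\epsilon n$ for every $\epsilon>0$, and (2.11) follows.

Since $\|G_n(t)\|_4\le3^{m/2}\|G_n(t)\|_2$, the Paley–Zygmund inequality gives

$$\inf_nP\Big(\sup_t|G_n(t)|\ge\sigma_n/2\Big)>0.\tag{2.12}$$

Also, the largest jump of $G_n$ is $o_P(\sqrt n)$, because its summands are identically distributed with finite variance.

Suppose that $\lambda<\infty$ and $G_n/c_n\Rightarrow G$. Then $G$ is continuous, and $\tilde c_n=O(c_n)$ by (2.12). By (2.11), Lemma 2.4 applies, and it gives

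$$(G_n/c_n,(S_n-G_n)/c_n)\Rightarrow(G,\lambda L)$$

with independent coordinates. Since $G$ is continuous, the sum converges to $G+\lambda L$.

Conversely, suppose that $S_n/c_n$ converges. We first show that $\tilde c_n=O(c_n)$. If not, there is a subsequence along which $\sup_t|S_n(t)|/\tilde c_n\to0$ in probability, $a_n/\tilde c_n\to\lambda'$ and $G_n(1)/\tilde c_n\Rightarrow V$. Lemma 2.4, applied with $\tilde c_n$, gives $V+\lambda'L(1)=0$ with independent summands. This forces $\lambda'=0$. The same lemma then gives $\sup_t|G_n(t)|/\tilde c_n\to0$ in probability, while $\sigma_n/\tilde c_n\to1$. This contradicts (2.12).

Thus $\lambda<\infty$, and $(S_n-G_n)/c_n$ converges by Lemma 2.4. So $G_n/c_n$ is the difference of two tight sequences, and its largest jump tends to zero. It is therefore tight: in the notation of [6], Section 12, with $j$ the largest jump,

$$w_{x-y}(\delta)\le3w_x'(\delta)+3w_y'(\delta)+2j(x-y).$$

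By the direction already proved, every subsequential limit $G$ gives the same law for the independent sum $G+\lambda L$. The finite-dimensional characteristic functions of $L$ have no zeros, so the law of $G$ is determined. Hence $G_n/c_n$ converges. All of this applies equally along subsequences.

In particular, $S_n/a_n\Rightarrow L$ if and only if $G_n/a_n\Rightarrow0$. Condition (1.3) says that $\operatorname{Var}G_n(1)=o(a_n^2)$, and it is necessary by (2.12). If it holds, then $G_n(t)/a_n\to0$ in $L^2$ for each $t$. Moreover, an increment of $G_n/a_n$ over $N$ indices has fourth moment at most $C(a_N/a_n)^4\le C(N/n)^{3/2}$, by Potter's bounds [7]. This gives tightness and completes the proof. □

PROOF OF THEOREM 1.2. Suppose that $\rho(n)=o(\ell(n))$, where $\ell$ is slowly varying and $\ell(n)=O(1/\log n)$. Then, for fixed $k\ge1$ and large $d$,

$$\frac1n\sum_{j=d}^n|\rho(j)|^kn^{\gamma|\rho(j)|}=o(\ell(n)^k).\tag{2.13}$$

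Indeed, choose $d$ so that $\gamma|\rho(j)|\le1/4$ for $j\ge d$. The terms with $j\le\sqrt n$ contribute at most $n^{-1/4}$. For the others, $n^{\gamma|\rho(j)|}$ is bounded and Karamata's theorem applies.

Take $g_n=f/a_n$ and $\beta_n=b_n/a_n$ in Proposition 2.1, so that $\eta_n$ has exact order $1/n$. Condition (A) is (2.13) with $k=1$ and $\ell(n)=1/\log n$. Choose $p\le1$ with $\alpha/2<p<\alpha$. Then $\|\bar g_n\|_1\le Ca_n^{-p}=O(n^{-1/2-\delta})$ for some $\delta>0$, so (C) holds for any $m_n=o(\log n)$.

For the first assertion, take $m_n=m_n^*$, and take $d\ge16$ such that $\gamma|\rho(j)|\le1/\log j$ for $j\ge d$. The expression in (B) is at most $C\sum_{j=d}^n(\log j)^{-m_n^*}$. Each term tends to zero and is at most $j^{-2}$, so (B) follows by dominated convergence.

For the second assertion, take $m_n=1$, so that $P_n=0$. Both $E|\bar g_n|$ and $E\bar g_n^2$ are at most $\mu_n/n$. Condition (B) follows from (2.2) and from (2.13) with $k=1$ and $\ell(n)=1/(\mu_n^2\log n)$. □

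PROOF OF THEOREM 1.3. (a) Suppose that one of the two processes converges to $L$. The verification of (C) above did not involve $\rho$, so (2.10) shows that the largest jump of $G_n^*/a_n$ tends to zero in probability. Define $y_n>0$ by $\Psi(y_n)=1/n$. Then $y_n^2\sim2\log n$ and $n\Psi(y_n-x/y_n)\to e^x$. Counting large jumps, we obtain, for each $x\ge0$,

$$\#\{i\le n:|Y_i|>y_n-x/y_n\}\Rightarrow\operatorname{Poisson}(e^x).\tag{2.14}$$

Fix a large $x$. By (2.14) and symmetry, with probability at least $1/4$ for large $n$, at least $e^x/4$ of $Y_1,\dots,Y_n$ exceed $y_n-x/y_n$.

Let $\zeta_n$ be $\sum_{i\le n}Y_i$ divided by its standard deviation, and put $v_j=E\zeta_nY_j$ and $w=\sum_{k=0}^{n-1}\rho_Y(k)$. Monotonicity gives $w\le\sum_{i=1}^n\rho_Y(i-j)\le2w$ for $1\le j\le n$. Hence, along a subsequence and for some $\delta>0$ not depending on $x$,

$$v_j\ge\sqrt{w/(2n)}\ge\sqrt{\rho_Y(n)/2}\ge\delta/y_n.$$

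Let $A\subset\mathbb R^n$ be the set of vectors with at least $e^x/4$ coordinates above $y_n$, and put $z=x/\delta$. The Cameron–Martin formula and the Cauchy–Schwarz inequality give

$$\tfrac14\le P(Y+zv\in A)=E\big[I(Y\in A)e^{z\zeta_n-z^2/2}\big]\le P(Y\in A)^{1/2}e^{z^2/2}.$$

By the case $x=0$ of (2.14), it follows that $P(\operatorname{Poisson}(1)\ge e^x/4)\ge e^{-x^2/\delta^2}/16$. This is false for large $x$.

(b) Put $s=\rho_Y(n)$. By Pólya's criterion, $(\rho_Y-s)_+/(1-s)$ is the correlation function of a stationary standard Gaussian sequence $(W_i)$. As in [14], write $Y_i=\sqrt s\,\zeta+\sqrt{1-s}\,W_i$ for $1\le i\le n$, with $\zeta$ an independent standard normal. Condition on $\zeta=z$, and put $F(w)=f(\sqrt s\,z+\sqrt{1-s}\,w)$. For large $n$, the conditional density of $Y_1$ relative to the standard normal law is

$$(1-s)^{-1/2}\exp\Big(\frac{z^2}2-\frac{(z-\sqrt s\,x)^2}{2(1-s)}\Big)\le Ce^{z^2-sx^2/4}.$$

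Since $f(x)^2e^{-x^2/2}\le C(1+|x|)$, we get $EF^2\le Ce^{z^2}/s$. By the chaos expansion, $EF(W_0)F(W_j)$ is nonnegative and nonincreasing in $j\ge0$. The alternating series bound gives

$$E[S_n(1)^2\mid\zeta=z]=E\Big(\sum_{i=1}^n(-1)^iF(W_i)\Big)^2\le nEF^2\le\frac{Cne^{z^2}}{s}=o(n\log n).$$

This proves (b).

(c) Apply Proposition 2.1 with $g_n=f/n$ and $m_n=2$. Conditions (A) and (C) were checked in the proof of Theorem 1.2. Condition (B) follows from (2.2) with $\eta=(\log n)/n$ and from (2.13) with $k=2$ and $\ell(n)=(\log n)^{-2}$.

Here $P_n(x)=f_{1,n}x/n$. Since $\Psi(\xi_0)$ is uniform on $(0,1)$ and $x^2\sim2\log(1/\Psi(x))$ as $|x|\to\infty$,

$$f_{1,n}\sim\int_{1/n}^1\sqrt{2\log(1/u)}\,\frac{du}u=\frac{2\sqrt2}3(\log n)^{3/2}.$$

By Karamata's theorem, $\operatorname{Var}\sum_{i\le n}X_i\sim n^2\rho(n)$. Hence the Gaussian processes $n^{-1}\rho(n)^{-1/2}\sum_{i\le nt}X_i$ converge weakly to $t\zeta$, tightness following from Potter's bounds. Therefore $\sum_{i\le nt}P_n(X_i)\Rightarrow\frac23\sqrt{2c}\,t\zeta$, with bounded variances. By Proposition 2.1, the remainder of $S_n/n$ converges jointly to an independent $L$. □
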